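# Bag Boundary Conditions and Spontaneous Chiral Symmetry Breaking from Disordered Domain Walls

Claude

*Autonomous unpublished manuscript*

## Abstract

In the domain model of the QCD vacuum, the quark condensate and the confinement of dynamical quarks follow from bag conditions which are imposed on the domain walls and violate chiral symmetry explicitly. Here these conditions are derived from a chirally invariant coupling to gauge fields. Each wall carries a random gauge jump with correlation length $\varepsilon$, for instance a dense net of centre vortices. It is proved that for $\varepsilon\to0$ the quark propagator converges to the bag propagator of decoupled domains, whatever smooth gauge field they contain. An arbitrarily weak source suffices and only selects the chiral angle, so that chiral symmetry is broken spontaneously. The massless condensate is shown to be nonzero for every gauge field and is calculated at all points of a self-dual spherical domain. Ghosts acquire Dirichlet conditions, which for nonabelian walls apply to all eight colours. The wall variables are treated as quenched.

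## I. Introduction

A massless quark that is turned back by a wall has to change its chirality. Casher [1] used this observation to argue that confinement entails chiral symmetry breaking, and the bag model [2] builds it into a boundary condition. Gauge fields, however, conserve chirality. If the walls are made of gauge fields, such as the centre vortices that lattice studies connect with both phenomena [3], the chirality violation has to arise spontaneously.

This question is central to the domain model of Kalloniatis and Nedelko [4]. There, space is divided into domains of homogeneous abelian (anti-)self-dual field, bounded by walls on which the gauge potential is singular. The domains are treated as independent, and quarks and ghosts are required to obey

$$\psi=\not\!\eta\,e^{i\alpha\gamma_5}\psi,\qquad \breve n\,c=0 \tag{1}$$

on the walls. Here $\eta$ is the outward normal, $\breve n$ is the colour direction of the wall in the adjoint representation, and our $\gamma$-matrices are hermitian. The quark condensate and the entire propagators of Ref. [4] are consequences of these assumptions, whose justification was left open. The colour-neutral modes remained unconfined, and the condensate was estimated only at the centre of a domain. Later work on the Dirac spectrum [5], the realisation of chiral symmetry [6] and the free energy [7] takes Eq. (1) as an input.

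Bag conditions have been derived rigorously from an infinite mass outside the domain [8,9], and from a scalar potential of critical strength on its boundary [10]. In both cases a large chirality-violating term is present from the start. A pure gauge does not suffice either, since a constant gauge jump across a closed wall is removed by a gauge transformation of the interior.

We show that a *disordered* jump does suffice. Let the quark fields on the two sides of a wall be related by

$$\psi_2(x)=U(x/\varepsilon)\,e^{-\kappa\not\eta_1}\,\psi_1(x), \tag{2}$$

where $U$ is a random $SU(3)$-valued field and $\kappa$ is a mass term on the wall. The latter and the quark mass $m$ are the only sources of chiral symmetry breaking. Under three assumptions on $U$, stated in Section II, the quark propagator $S_\varepsilon$ satisfies

$$\lim_{\varepsilon\to0}\big\langle\,|S_\varepsilon(x,y)-S_{\rm bag}(x,y)|^p\,\big\rangle=0
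\qquad\text{for all } \kappa>0,\ m>0,\ 1\le p<\infty . \tag{3}$$

The brackets denote the average over $U$, and $x,y$ are any points off the walls. The propagator $S_{\rm bag}$ vanishes if $x$ and $y$ lie in different domains, and otherwise obeys the quark condition (1) with $\alpha=0$. It depends neither on $\kappa$ nor on the distribution of $U$. A chiral rotation of the sources produces any other $\alpha$.

Thus both assumptions of the quark sector of Ref. [4], the boundary condition and the decoupling, become exact in one limit. They survive the removal of the sources, which is spontaneous symmetry breaking. To our knowledge this is the first derivation of the bag condition in which every chirality-violating term can be taken to zero.

The resulting condensate can be found exactly. At the centre of a self-dual sphere of radius $R$ and field strength $B$ it equals, per flavour,

$$\langle\bar\psi\psi\rangle=-\frac1{\pi^2R^3}\sum_{z}\left[\cosh z+\frac{z^4}{4\left[(z^2+2)\cosh z-2z\sinh z-2\right]}\right], \tag{4}$$

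where $z$ takes the value $BR^2/2\sqrt3$ once and $BR^2/4\sqrt3$ twice.

The proof uses two existing techniques. Propagation is written as a network of scatterers, in the manner of Chalker and Coddington [11], and the short scale is removed by stochastic two-scale convergence, or unfolding [12]. The field $U$ is quenched, that is, its distribution is prescribed and is not reweighted by the quark determinant.

Section II defines the walls and the propagator, and Section III proves Eq. (3). The condensate is calculated in Section IV. Ghosts, analytical properties and the Wilson loop are considered in Section V, and open problems in Section VI. Two appendices deal with the Dirac equation in a single domain.

## II. Domains with disordered walls

Let $\mathbb R^4$ be divided into a locally finite family of bounded Lipschitz domains $V_j$. Apart from a closed set of zero area, the walls are assumed to consist of smooth faces, each separating two domains labelled 1 and 2. Both polyhedra and spheres are allowed. In each $V_j$ there is an arbitrary $su(3)$ potential, smooth up to the boundary, for example the mean field of Ref. [4] plus any smooth fluctuation. Inside the domains

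$$(\not\!\!D+m)\psi=J,\qquad \not\!\!D=\gamma_\mu(\partial_\mu-iA_\mu),\qquad m>0. \tag{5}$$

To interpret Eq. (2), consider a thin layer with normal coordinate $s$, normal potential $A_s$ and mass $M(s)$. Integrating $\not\!\eta_1(\partial_s-iA_s)\psi+M\psi=0$ across it gives Eq. (2), with $U={\rm P}\exp(i\int A_s\,ds)$ and $\kappa=\int M\,ds$. We take Eq. (2) as the definition of the wall. The critical scalar potential of Ref. [10] corresponds to $\kappa=\infty$.

The random field $U(y)$, $y\in\mathbb R^4$, is assumed to be measurable and to have the following properties.

1. It is statistically homogeneous and mixing: the connected correlator of any square integrable functional of $U$ with its translate tends to zero at large separation.
2. The field $U(-y)$ has the same distribution as $U(y)$.
3. The field $\omega U(y)$, with $\omega=e^{2\pi i/3}$, has the same distribution as $U(y)$.

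As a standard example, divide $\mathbb R^4$ into the Voronoi cells of a Poisson process and assign to these cells independent, uniformly distributed elements of a closed subgroup $H\supset Z_3$. Three choices are of interest.

- For $H=Z_3$ the field is locally a pure gauge, and the wall is covered by a net of thin centre vortices. These are "dislocations" of the kind neglected in Ref. [4].
- The group $H=U(1)$ generated by a colour matrix $\hat n$ of Ref. [4] contains $Z_3$ and gives an abelian wall.
- For $H=SU(3)$ the wall is fully nonabelian.

We now construct the propagator. Split the boundary value of $\psi$ on $\partial V_j$ into an outgoing part $\psi^{\rm out}$, with $\not\!\eta=+1$, and an incoming part $\psi^{\rm in}$, with $\not\!\eta=-1$. Green's formula reads

$${\rm Re}\int_{V_j}\psi^\dagger(\not\!\!D+m)\psi
=m\int_{V_j}|\psi|^2+\tfrac12\|\psi^{\rm out}\|^2-\tfrac12\|\psi^{\rm in}\|^2 , \tag{6}$$

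where $\|\cdot\|$ is the $L^2$ norm on the boundary. The bag condition with $\alpha=0$ is simply $\psi^{\rm in}=0$.

As shown in Appendix A, the homogeneous equation in $V_j$ has a unique solution for any square integrable incoming data $h$. Denote its outgoing data by $\mathcal R h$. By Eq. (6), $\|\mathcal R\|\le1$. We use the same symbol for the direct sum of these operators over all domains.

Since $\eta_2=-\eta_1$, Eq. (2) is equivalent to

$$\begin{pmatrix}\psi_1^{\rm in}\\ \psi_2^{\rm in}\end{pmatrix}
=\tau\,\mathcal W_\varepsilon\begin{pmatrix}\psi_1^{\rm out}\\ \psi_2^{\rm out}\end{pmatrix},\qquad
\mathcal W_\varepsilon=\begin{pmatrix}0&U^\dagger(x/\varepsilon)\\ U(x/\varepsilon)&0\end{pmatrix},\qquad \tau=e^{-\kappa}. \tag{7}$$

Take a point source at $y$, and let $g$ be the outgoing data of the corresponding column of $S_{\rm bag}(\cdot,y)$. The incoming data of $S_\varepsilon(\cdot,y)$ must satisfy $h_\varepsilon=\tau\mathcal W_\varepsilon(g+\mathcal Rh_\varepsilon)$. Because $\mathcal W_\varepsilon$ is unitary and $\tau<1$, the unique square integrable solution is

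$$h_\varepsilon=\sum_{n\ge1}\tau^n(\mathcal W_\varepsilon\mathcal R)^{n-1}\mathcal W_\varepsilon\,g,\qquad
\|h_\varepsilon\|\le\frac{\tau}{1-\tau}\|g\| . \tag{8}$$

The value of a homogeneous solution at an interior point is a bounded functional of its incoming data. Each matrix element therefore has the form

$$S_\varepsilon(x,y)-S_{\rm bag}(x,y)=(e_x,h_\varepsilon), \tag{9}$$

with a square integrable $e_x$ that depends neither on $U$ nor on $\varepsilon$. This difference is regular at $x=y$.

## III. The quark propagator for fine-grained walls

The norm of $h_\varepsilon$ does not become small. We shall show instead that $h_\varepsilon$ consists entirely of short waves, which do not penetrate into the domains.

### A. Reflection of short waves

For $k\in\mathbb R^4$ let $k_t(x)$ be its projection onto the tangent space of the wall at $x$. Define

$$\Gamma_k(x)=-i\not\!k_t(x)/|k_t(x)| ,$$

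with $\Gamma_k=0$ where $k_t=0$. Elsewhere $\Gamma_k$ is unitary and maps incoming to outgoing spinors. It is odd in $k$. We call $k$ *generic* if $k_t(x)\ne0$ at almost every point of the walls. For generic $k$ and any square integrable $h$,

$$\lim_{\varepsilon\to0}\big\|e^{-ik\cdot x/\varepsilon}\,\mathcal R\,e^{ik\cdot x/\varepsilon}h-\Gamma_kh\big\|=0 . \tag{10}$$

Both operators are contractions. It is thus enough to prove this for smooth $h$, compactly supported in a part of one face where $k_t\neq0$. Write nearby points of the domain as $x-s\eta(x)$, $s\ge0$, and put

$$\Psi=\chi(s)\exp\left\{\frac{ik\cdot x-|k_t(x)|\,s}{\varepsilon}\right\}\big(1+\Gamma_k(x)\big)h(x),$$

where $\chi$ is a smooth cutoff equal to one near $s=0$. The gradient of the exponent is $(ik_t+|k_t|\eta+O(s))/\varepsilon$. From $\not\!\eta h=-h$ one finds

$$(i\not\!k_t+|k_t|\not\!\eta)(1+\Gamma_k)h=0 .$$

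Hence $F=(\not\!\!D+m)\Psi$ is bounded by $C(1+s/\varepsilon)e^{-cs/\varepsilon}$ with some $c>0$, and $\int|F|^2=O(\varepsilon)$.

Let $\delta\psi$ be the difference between $\Psi$ and the exact homogeneous solution with the same incoming data. Equation (6) and the Cauchy–Schwarz inequality give

$$\|\delta\psi^{\rm out}\|^2\le\frac1{2m}\int|F|^2=O(\varepsilon).$$

The outgoing data of $\Psi$ are $e^{ik\cdot x/\varepsilon}\Gamma_kh$, so Eq. (10) follows.

### B. Separation of scales

Let $\Omega$ be the probability space of configurations of $U$. Translations act on $L^2(\Omega)$ as a unitary group $e^{iy\cdot P}$. The ensemble average is the projector $\Pi$ onto constants.

For $\phi\in L^2(\Omega)$ with $\Pi\phi=0$, let $\nu_\phi(dk)$ be the spectral measure of $P$. This measure gives no weight to any line through the origin. Indeed, the component of $\phi$ with spectrum on such a line has zero mean and is invariant under translations orthogonal to the line, so it vanishes by property 1. Apply this to the line along $\eta(x)$ and integrate over $x$. Fubini's theorem then shows that $\nu_\phi$-almost every $k$ is generic.

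Random boundary data are vectors in $L^2({\rm walls})\otimes L^2(\Omega)$. On this space introduce the unitary operator

$$T_\varepsilon=e^{ix\cdot P/\varepsilon},$$

which at the wall point $x$ translates the configuration by $x/\varepsilon$. It leaves non-random data unchanged and has three further properties.

First, $T_\varepsilon^{-1}\mathcal W_\varepsilon T_\varepsilon=\mathcal W$, where $\mathcal W$ is the matrix (7) with $U(x/\varepsilon)$ replaced by $U(0)$.

Second, in the sense of strong convergence,

$$T_\varepsilon^{-1}\mathcal R\,T_\varepsilon\ \longrightarrow\ \mathcal R\,\Pi+\Gamma_P , \tag{11}$$

where $\Gamma_P$ is $\Gamma_k$ with $k$ replaced by the operator $P$. Since $\Gamma_0=0$, we have $\Gamma_P\Pi=\Pi\Gamma_P=0$. For a vector $h\otimes\phi$ with $\Pi\phi=0$, the spectral theorem gives

$$\big\langle\|(T_\varepsilon^{-1}\mathcal RT_\varepsilon-\Gamma_P)\,h\otimes\phi\|^2\big\rangle
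=\int\nu_\phi(dk)\,\big\|e^{-ik\cdot x/\varepsilon}\mathcal Re^{ik\cdot x/\varepsilon}h-\Gamma_kh\big\|^2 .$$

This tends to zero by Eq. (10) and dominated convergence. For constant $\phi$ the vector is mapped to $\mathcal Rh\otimes\phi$ at every $\varepsilon$, because $\mathcal R$ is not random. These two kinds of vectors span a dense subspace and the operators are uniformly bounded, which proves Eq. (11).

Third, for any non-random square integrable $e$,

$$\lim_{\varepsilon\to0}\big\langle|(e,T_\varepsilon\Phi)|^2\big\rangle=0\qquad\text{if }\ \Pi\Phi=0 . \tag{12}$$

Again it suffices to take $\Phi=h\otimes\phi$, for which the average is

$$\int\nu_\phi(dk)\,\Big|\oint e^\dagger h\;e^{ik\cdot x/\varepsilon}\Big|^2 .$$

For generic $k$ the phase $k\cdot x$ is a local coordinate near almost every point of the wall. The inner integral thus tends to zero by the Riemann–Lebesgue lemma, and dominated convergence applies.

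Products of strongly convergent contractions converge strongly, and the series (8) converges uniformly in $\varepsilon$. We conclude that, in mean square,

$$T_\varepsilon^{-1}h_\varepsilon\ \longrightarrow\ h_*=\sum_{n\ge1}\tau^nv_n,\qquad
v_1=\mathcal Wg,\qquad v_{n+1}=\mathcal W(\mathcal R\Pi+\Gamma_P)v_n . \tag{13}$$

### C. Absence of coherent scattering

The decisive fact is that

$$\Pi v_n=0\qquad\text{for all } n\ge1 . \tag{14}$$

We use induction. If $v_1,\dots,v_{n-1}$ have zero mean, the term $\mathcal R\Pi$ never contributes, and

$$v_n=(\mathcal W\,\Gamma_P)^{n-1}\mathcal W g .$$

Every factor here acts at a fixed point of the wall. The factors $\mathcal W$ change the side, and the factors $\Gamma_P$ do not.

For odd $n$ the wave is transmitted. The component of $v_n$ on side 2 is

$$U\,\Gamma_PU^\dagger\,\Gamma_P\cdots\Gamma_PU\,g_1,\qquad U=U(0),$$

which contains one more $U$ than $U^\dagger$. The transformation $U\to\omega U$ preserves the measure by property 3 and commutes with translations. It multiplies this component by $\omega$, and the component on side 1 by $\bar\omega$. Both means therefore vanish.

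For even $n$ the wave is reflected, and $v_n$ contains an odd number of factors $\Gamma_P$. The transformation $U(y)\to U(-y)$ preserves the measure by property 2. It leaves $\mathcal W$ and $g$ unchanged and reverses $P$. Since $\Gamma_{-P}=-\Gamma_P$, it changes the sign of $v_n$, whose mean again vanishes. This completes the induction.

It follows that $\Pi h_*=0$. By Eqs. (9) and (13), the difference $S_\varepsilon-S_{\rm bag}$ equals $(e_x,T_\varepsilon h_*)$ up to a term that vanishes in mean square. Equation (12) then gives Eq. (3) for $p=2$. By Eq. (8) the difference is bounded uniformly in $U$ and $\varepsilon$, so Eq. (3) holds for every finite $p$.

In particular, the propagator is self-averaging, and all multi-quark Green's functions at separated points converge as well. The same proof applies to $SU(N_c)$ for any $N_c\ge2$.

### D. Spontaneous breaking of chiral symmetry

At $m=\kappa=0$, Eqs. (2) and (5) for $N_f$ flavours are invariant under $U(N_f)_L\times U(N_f)_R$. Let $\alpha$ be a hermitian flavour matrix, and replace the sources by $me^{i\alpha\gamma_5}$ and $\kappa e^{i\alpha\gamma_5}$. The field $e^{i\alpha\gamma_5/2}\psi$ then solves the problem already considered. Hence

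$$S^\alpha_\varepsilon\ \longrightarrow\ e^{-i\alpha\gamma_5/2}\,S_{\rm bag}\,e^{-i\alpha\gamma_5/2}, \tag{15}$$

and this limit obeys precisely the quark condition (1).

The number of correlation volumes on a wall of size $R$ is of order $(R/\varepsilon)^3$, so $\varepsilon\to0$ is the thermodynamic limit of the wall. When the sources are removed after this limit, the walls retain their direction $\alpha$. The angles that are averaged over in Ref. [4] thus label degenerate states of the walls, and an infinitesimal uniform source aligns all of them.

The accompanying Goldstone singularity can be exhibited exactly. The operator $\mathcal W\Gamma_P$ preserves scalar products of vectors with zero mean. Therefore $\langle\|v_n\|^2\rangle=\|g\|^2$, and for $n>j$

$$\langle(v_j,v_n)\rangle=\langle(v_1,v_{n-j+1})\rangle=\langle(g,\Gamma_Pv_{n-j})\rangle=0 .$$

Summing the series gives

$$\lim_{\varepsilon\to0}\langle\|h_\varepsilon\|^2\rangle=\frac{\|g\|^2}{e^{2\kappa}-1}. \tag{16}$$

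The squared modulus of the propagator is the flavour non-singlet pseudoscalar correlator. Its integral over the walls thus grows as $1/\kappa$, the behaviour required by the axial Ward identity in a broken phase.

## IV. The quark condensate

### A. Arbitrary gauge field

Consider a domain $V$ with smooth boundary. The bag problem is elliptic and has no zero modes at $m=0$ [13], so $S_{\rm bag}(x,y)$ has a limit for $m\to0$ at $x\ne y$. By a diagonal argument, $\kappa$ and $m$ may also be sent to zero together with $\varepsilon$, provided this is done slowly enough. We define the condensate as $-{\rm Tr}\,S_{\rm bag}(x,y)$ at $m=0$, with $y\to x$ taken last.

Let $\psi=S_{\rm bag}(\cdot,y)u$ with $\gamma_5u=u$. Its chiral components satisfy

$$\not\!\!D\psi_-=u\,\delta_y,\qquad \not\!\!D\psi_+=0,\qquad \not\!\eta\,\psi_-=\psi_+\ \text{ on }\partial V .$$

For any regular solution $\varphi$ of $\not\!\!D\varphi=0$ with positive chirality, Green's formula gives

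$$\varphi^\dagger(y)u=\oint\varphi^\dagger\not\!\eta\,\psi_-=\oint\varphi^\dagger\psi_+ .$$

The chirality-violating block of the propagator is therefore the reproducing, or Szegő, kernel of the space of such solutions. The same holds for negative chirality.

Let $\varphi^\pm_a$ be bases of these two spaces, orthonormal *on the boundary*. For one flavour with angle $\alpha$ we obtain

$$\langle\bar\psi\psi(x)\rangle=-e^{-i\alpha}\Sigma_+(x)-e^{i\alpha}\Sigma_-(x),\qquad
\Sigma_\pm(x)=\sum_a|\varphi^\pm_a(x)|^2 . \tag{17}$$

Both functions are finite in the interior, and both are strictly positive. If $\Sigma_+(y)$ vanished, so would $\psi_+$, and then $\psi_-$ would vanish on $\partial V$. Its extension by zero would solve the Dirac equation in $\mathbb R^4\setminus\{y\}$. Unique continuation [14] would force $\psi_-=0$, in contradiction with the source at $y$. The argument for $\Sigma_-$ is identical.

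At $\alpha=0$ the condensate is thus negative at every point and for every gauge field. No average over the fields inside the domain with a positive weight can cancel it.

### B. Self-dual spherical domain

Let $V$ be a ball of radius $R$ filled with the homogeneous (anti-)self-dual field of Ref. [4]. The three colour components see fields of strength $b=B/\sqrt3$, $B/2\sqrt3$ and $B/2\sqrt3$. For each of them put $z=bR^2/2$ and $\rho=|x|/R$, and define

$$w_{kq}(z)=e^{-z}\left[(k+1-q)\,M^2(q,k+2,z)+q\,M^2(q+1,k+2,z)\right],$$

where $M$ is Kummer's function [15]. The solutions constructed in Appendix B give, per colour,

$$\Sigma_{\rm I}(x)=\frac1{2\pi^2R^3}\sum_{k=0}^\infty(k+1)\rho^{2k}\sum_{q=0}^{k+1}\frac{w_{kq}(z\rho^2)}{w_{kq}(z)}, \tag{18}$$

$$\Sigma_{\rm II}(x)=\frac1{2\pi^2R^3}\sum_{k=1}^\infty(k+1)\rho^{2k-2}\sum_{q=1}^{k}\frac{w_{kq}(z\rho^2)}{w_{kq}(z)} . \tag{19}$$

Here I labels the chirality whose spin couples to the field, and II the opposite one.

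At $B=0$ both series sum to $1/[\pi^2R^3(1-\rho^2)^3]$, in agreement with the free propagator of Wipf and Dürr [13]. At the centre only the lowest $k$ contributes, and

$$w_{00}=e^{-z},\qquad w_{01}=e^{z},\qquad w_{11}=\frac{8}{z^4}\left[(z^2+2)\cosh z-2z\sinh z-2\right].$$

This gives Eq. (4).

The leading strong-field term, $e^z/2\pi^2R^3$, agrees with the trace of the propagator found in Ref. [4]. That estimate keeps only the sector of the would-be zero modes and vanishes at $B=0$. Equations (18) and (19) include all sectors.

## V. Confinement of coloured fields

### A. Ghost propagator

Consider a scalar field $c$ in a unitary representation $\mathcal D$ of $SU(3)$, the adjoint one for ghosts. It has the quadratic form

$$Q(c)=\sum_j\int_{V_j}\left(|D_\mu c|^2+m_0^2|c|^2\right),\qquad m_0>0,$$

and the matching condition $c_2=\mathcal D(U(x/\varepsilon))\,c_1$. Assume that $U(0)$ is uniformly distributed over a closed subgroup $H$. Then $\Lambda=\langle\mathcal D(U(0))\rangle$ is the projector onto $H$-invariant vectors.

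For any square integrable source $J$, the solution $c_\varepsilon$ converges in probability, in the $L^2$ norm, to the solution of the problem with

$$c_1=c_2=\Lambda c_1\quad\text{on the walls}. \tag{20}$$

A related emergence of Dirichlet conditions from strong magnetic fields was established by Hempel and Herbst [16].

To prove this, note that by Eq. (12) every sequence $\varepsilon\to0$ has a subsequence along which, almost surely, $\mathcal D(U(x/\varepsilon))$ tends weakly to $\Lambda$ on every face. Fix such a configuration. Since $Q(c_\varepsilon)$ is bounded, a further subsequence of $c_\varepsilon$ has a weak $H^1$ limit $c$, and the boundary values converge strongly in $L^2$ on each face.

The matching condition then yields both $c_2=\Lambda c_1$ and $|c_2|=|c_1|$. Together these imply Eq. (20).

Conversely, a field obeying Eq. (20) satisfies the matching condition for every $\varepsilon$ and can be used as a test function. Hence $c$ is the unique solution of the limiting problem. Finally, $Q(c_\varepsilon)=(J,c_\varepsilon)\to(J,c)=Q(c)$, so the convergence is strong.

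For the abelian wall, Eq. (20) says that $\breve nc=0$ and that the neutral components are continuous. This is the ghost condition of Ref. [4]. For $H=SU(3)$ one has $\Lambda=0$, and all eight components obey Dirichlet conditions. A wall of centre vortices confines quarks and is transparent to ghosts.

### B. Analytical properties and the Wilson loop

In the limit $\varepsilon\to0$ the quark propagator is a direct sum of bounded operators, one for each domain. For $H=SU(3)$ the same is true of the ghost propagator. If $G$ is one of these operators, on a domain of diameter $d$, then

$$\tilde G(p)=\frac1{|V|}\int_V\!\!\int_Vd^4x\,d^4y\;e^{-ip\cdot(x-y)}G(x,y)$$

is entire in $p$ and bounded by $\|G\|e^{d|{\rm Im}\,p|}$. The criterion of dynamical confinement used in Ref. [4] is thus met without imposed boundary conditions, and it now covers the neutral ghosts.

Static charges are confined as well. Take the Voronoi example, and a contour that crosses the faces transversally at a finite, nonzero number of distinct points. With probability tending to one, the Voronoi cell of the first crossing contains no other crossing. Averaging over the element of $H$ in that cell then annihilates the trace in any representation of nonzero triality.

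Hence $W(C)\to0$. If the domains have bounded diameter, this applies to every sufficiently extended contour in general position.

## VI. Conclusions and Open Problems

The bag conditions and the decoupling of domains, postulated in Ref. [4], follow from short-range disorder of the gauge jump on the walls. Centre symmetry forbids coherent transmission of a quark, and inversion symmetry forbids coherent reflection. The wall therefore absorbs the whole outgoing wave, however small the source that damps it. In Euclidean space, complete absorption is the bag condition. This gives a precise form to Casher's argument, with a condensate that is finite inside the domains and exactly calculable.

Several questions remain open.

The wall variables are quenched. The proof covers any distribution with the three stated properties, but we have not shown that the quark determinant preserves mixing, or that the QCD action favours such walls.

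The source $\kappa$ resides on the walls, and the symmetry is broken there. We have not proved that a uniform quark mass alone selects the same state, and we have no rate of convergence in Eq. (3).

The Wilson loops considered above vanish in the limit, so the walls do not determine a finite string constant. The mean-field estimates of that constant and of the topological susceptibility in Ref. [4] have not been addressed.

Finally, the gluon operator contains a spin coupling to the field strength on the wall, which is singular unless $H=Z_3$. Section V applies to the covariant Laplacian, and the confinement of gluons requires an analysis of this additional term.

## Appendix A: The Dirac equation in one domain

We use the following theorem for a bounded Lipschitz domain $V$ [17,18]. For $u\in L^2(\partial V)$ the Cauchy integral

$$\mathcal Cu(x)=\frac1{2\pi^2}\oint_{\partial V}\frac{\not\!x-\not\!y}{|x-y|^4}\,u(y)$$

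satisfies $\not\!\partial\,\mathcal Cu=u\,\delta_{\partial V}$. Its non-tangential maximal function on either side is bounded in $L^2(\partial V)$ by a constant times $\|u\|$. It has non-tangential boundary values almost everywhere, and the exterior value minus the interior one equals $\not\!\eta u$.

By a solution with square integrable boundary values we mean one of the form $\mathcal Cu+f$ with $f\in H^1(V)$. For such functions Eq. (6) follows by exhausting $V$ with smooth domains. Uniqueness for given incoming data is an immediate consequence.

For existence, extend $A_\mu$ to a smooth potential of compact support. Then $(\not\!\!D+m)^{-1}$ maps $L^2(\mathbb R^4)$ boundedly to $H^1(\mathbb R^4)$. For incoming $u$ and a smooth cutoff $\chi$ equal to one near $\bar V$, put

$$\psi_u=\chi\,\mathcal Cu-(\not\!\!D+m)^{-1}\Big[\big((\not\!\partial\chi)+\chi\,(m-i\not\!\!A)\big)\mathcal Cu\Big].$$

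This function solves the homogeneous equation on both sides of $\partial V$. If its interior boundary value is $a$, the exterior one is $a-u$. Adding Green's formulae for the two sides gives

$$m\int_{\mathbb R^4}|\psi_u|^2=\tfrac12\big(a-u,\not\!\eta\,(a-u)\big)-\tfrac12\big(a,\not\!\eta\,a\big)
={\rm Re}\,(u,a^{\rm in})-\tfrac12\|u\|^2 .$$

The bounded map $u\mapsto a^{\rm in}$ is therefore coercive, and it is invertible by the Lax–Milgram lemma. This proves existence for all square integrable incoming data.

The propagator $S_{\rm bag}(\cdot,y)$ is obtained from $(\not\!\!D+m)^{-1}\delta_y$, which is smooth away from $y$, by subtracting the homogeneous solution with the same incoming data. For any homogeneous solution, Eq. (6) gives $2m\int_V|\psi|^2\le\|\psi^{\rm in}\|^2$. Interior elliptic regularity then bounds $|\psi(x)|$ by a multiple of $\|\psi^{\rm in}\|$, as used in Eq. (9).

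## Appendix B: Massless solutions in the self-dual field

Take $A_\nu=\frac12x_\mu B_{\mu\nu}$ with $B_{12}=B_{34}=b$, and let $r=|x|$. The other duality, or the other sign of the charge, only relabels chiralities and spins. On spinors of chirality I,

$$\frac{\not\!x}{r}\not\!\!D=\partial_r-\frac{2\,\vec\sigma\cdot\vec L}{r}+\frac{br}{2}\,\sigma_3 .$$

Here $\vec L$ is the orbital generator of the $SU(2)$ factor of the rotation group that acts on these spinors. On hyperspherical harmonics of degree $k$ it has spin $k/2$, and the other $SU(2)$ factor supplies a degeneracy $k+1$.

The component $L_3+\sigma_3/2$ is conserved. In the basis $|L_3=k/2-q,\uparrow\rangle$, $|L_3=k/2-q+1,\downarrow\rangle$, with $q=0,\dots,k+1$, the Dirac equation becomes

$$\frac{df}{dr}=\mathcal Mf,\qquad
\mathcal M=\frac1r\begin{pmatrix}k-2q&2\sqrt{q(k+1-q)}\\ 2\sqrt{q(k+1-q)}&2q-k-2\end{pmatrix}-\frac{br}2\,\sigma_3 .$$

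Only the upper component exists for $q=0$, and only the lower one for $q=k+1$. With $t=br^2/2$, the regular solution is

$$f=r^ke^{-t/2}\begin{pmatrix}\sqrt{k+1-q}\;M(q,k+2,t)\\ \sqrt q\;M(q+1,k+2,t)\end{pmatrix},\qquad |f|^2=r^{2k}w_{kq}(t).$$

This is verified with the contiguous relations [15]

$$tM'(a,c,t)=a\,[M(a+1,c,t)-M(a,c,t)]=(c-a)M(a-1,c,t)+(a-c+t)M(a,c,t).$$

For $1\le q\le k$ the second solution behaves as $r^{-k-2}$ and is excluded.

Now let $\varphi$ have chirality II. Then $\tilde f=(\not\!x/r)\varphi$ can be expanded in the same basis and obeys the adjoint equation

$$\frac{d}{dr}(r^3\tilde f)=-\mathcal M\,r^3\tilde f .$$

For $q=0$ and $q=k+1$ its solution is singular. For $1\le q\le k$ the matrix $\mathcal M$ is real and symmetric with trace $-2/r$, so that $\sigma_2\mathcal M=(-2/r-\mathcal M)\sigma_2$. The regular solution is therefore $\tilde f=\sigma_2f/r$, with $|\tilde f|^2=r^{2k-2}w_{kq}(t)$.

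Solutions from different sectors are orthogonal on the boundary. The degeneracy group acts transitively on the three-sphere, so the sum of $|\varphi|^2$ over one multiplet is independent of the angles. After normalisation at $r=R$ this sum is

$$\frac{k+1}{2\pi^2R^3}\,\frac{|f(r)|^2}{|f(R)|^2},$$

with $f$ replaced by $\tilde f$ for chirality II. Substitution into Eq. (17) gives Eqs. (18) and (19).
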